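# Minimisers of the planar XY and screw dislocation energies have no short dipoles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R/\mathbb Z$ and $g(t)=f(\operatorname{dist}(t,\mathbb Z))$. For a $\mathbb T$-valued function $u$ on the vertices of a plane graph, set
$$E(u)=\sum_{\text{edges }xy}g(u(y)-u(x)).$$
We assume
$$f\in C^1[0,\tfrac12],\qquad f(0)=0,\qquad f'>0\text{ on }(0,\tfrac12),\qquad f'(t)=t+O(t^3).\tag{F}$$
This includes the screw dislocation energy (SD), $f=t^2/2$, and the XY energy, $f=(1-\cos2\pi t)/4\pi^2$. We call $u$ *minimising in* a finite vertex set $U$ if no change of its values on $U$ lowers the energy.

Let $\alpha$ be an antisymmetric function on oriented edges with $\alpha(x,y)\equiv u(y)-u(x)$ mod 1 and $|\alpha|\le\frac12$. Ties at $\pm\frac12$ may be broken arbitrarily. The *charge* $q(F)\in\mathbb Z$ of a bounded face $F$ is the counterclockwise circulation of $\alpha$ around it. A *vortex* is a face of nonzero charge.

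On $\mathbb Z^2$ we label cells by their lower left corners. We write $|z|$ for the sup norm of a point, $|z|_2$ for its Euclidean norm, $Q_r(x)=\{z:|z-x|\le r\}$ and $Q_r=Q_r(0)$.

### Previous results

Garroni, Petrache and Spadaro [GPS] proved the following for simply connected domains and nondecreasing $f$, under a mild lifting condition.

* If the boundary datum has degree 0 and total variation $\sum|\alpha|\le1$, then some minimiser has no vortex. When the variation is less than 1, their argument covers all minimisers for strictly increasing $f$.
* If it has degree $\pm1$ and total variation exactly 1, that is, if it is monotone, then *some* minimiser has exactly one vortex.

They showed that the threshold 1 is sharp for their dipole removal. For the datum $x/|x|_2$ they conjectured that *all* minimisers have only one vortex, provided there are enough interior lattice points.

For general data, Γ-convergence describes the limiting vorticity [AC, ADGP], but it does not detect short dipoles.

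Garban and de Montgolfier [GM] proved that an XY minimiser in $Q_n$ with arbitrary boundary values has energy $O(\log^2n)$ in $Q_{n/2}$, and asked whether this is optimal. Using [GPS], they also constructed a nonconstant ground state on $\mathbb Z^2$.

### New results

**Theorem A (every minimiser).** Consider a finite simple plane graph in which every face is bounded by a cycle, with outer cycle $\Gamma$. Assume that each interior vertex is joined to $\Gamma$ by three paths that share only their starting point. Suppose that $0<\alpha<\frac12$ on the counterclockwise edges of $\Gamma$ and that $\sum_\Gamma\alpha=1$. Then every minimiser with these boundary values has exactly one vortex, and its charge is 1.

The graph hypothesis holds for every region of $\mathbb Z^2$ bounded by a simple cycle, by using straight rays. The datum $x/|x|_2$ is strictly monotone on the discretised squares and discs of [GPS]. So their conjecture holds, with no restriction on size.

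**Theorem B (every degree, no monotonicity).** Let $\Omega$ be a bounded connected Lipschitz domain. Let $v_0$ be a Lipschitz map from a neighbourhood of $\partial\Omega$ to $\mathbb S^1$, of total degree $d\in\mathbb Z$. Let $\Omega_\varepsilon$ be the union of the cells of $\varepsilon\mathbb Z^2$ contained in $\overline\Omega$.

There are $\varepsilon_0,c_0>0$ such that, for $\varepsilon<\varepsilon_0$, every minimiser with $e^{2\pi iu}=v_0$ on $\partial\Omega_\varepsilon\cap\varepsilon\mathbb Z^2$ has exactly $|d|$ vortices. Each has charge $\operatorname{sgn}d$, and they lie at distance at least $c_0$ from each other and from $\partial\Omega$.

The main result assumes nothing about the domain or the boundary values.

**Theorem C (arbitrary boundary data).** There is $c=c(f)>0$ with the following property. Let $u$ be minimising in a finite set $U\subset\mathbb Z^2$, and put $\delta(x)=\operatorname{dist}(x,\mathbb Z^2\setminus U)$. Then any two distinct vortices $x,y$, of any signs, satisfy
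$$|x-y|\ge c\,\delta(x).$$
Moreover, $|q(x)|\le1$ whenever $\delta(x)\ge1/c$.

In particular, a minimiser in $Q_n$ has at most $C(f)$ vortices in $Q_{n/2}$. The linear dependence on $\delta$ is optimal, by Theorem B with $d=2$.

**Corollary D.** If $u$ is minimising in every finite subset of $\mathbb Z^2$, then $u$ is constant or has exactly one vortex. In the second case $u(z)=\pm\frac1{2\pi}\arg z+\text{const}+o(1)$ at infinity, and the energy in $Q_n$ is $\frac1{4\pi}\log n+O(1)$.

**Proposition E.** For XY and SD there is $c>0$ such that $u(z)=kz_1$ is minimising in $Q_n$ whenever $n$ is large and $0\le k\le c\log n/n$.

Thus the bound $\log^2n$ of [GM] is optimal in boxes, while ground states have order at most $\log n$. In particular, Theorem C holds beyond the logarithmic energy regime of [AC, ADGP].

Hypothesis (F) is stronger than the monotonicity assumed in [GPS]. Statements about all minimisers need some restriction, as constant $f$ shows.

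For the continuum Ginzburg–Landau energy, counterparts of A, B and D are due to [BCP], [BBH] and [S, M], respectively. See also the recent classification of stable solutions in [LZ]. I know of no counterpart of Theorem C. Its proof adapts Earnshaw's principle that a harmonic field cannot trap charges.

Constants $c,C$ depend only on $f$, except where further data are specified. The symbol $\|\cdot\|$ denotes the $\ell^2$ or $L^2$ norm.

## 2. Reflection and Theorem A

Put $j=\operatorname{sgn}(\alpha)f'(|\alpha|)$. Then $g(\alpha+s)\le g(\alpha)+js+o(s)$ as $s\to0$, also when $|\alpha|=\frac12$. So a minimiser in $U$ satisfies
$$\operatorname{div}j(x):=\sum_{y\sim x}j(x,y)=0\qquad(x\in U).\tag{1}$$
This holds for every way of breaking ties. Hence $j=0$ on any edge meeting $U$ on which $|\alpha|=\frac12$.

For $\theta\in\mathbb T$, let $A_\theta$ be the set of vertices with $u\in(\theta,\theta+\frac12)$. Let $B_\theta=A_{\theta+1/2}$, and let $Z_\theta$ be the set of remaining vertices.

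**Lemma 1.** Let $u$ be minimising in $U$. If a connected component $K$ of $A_\theta$ is contained in $U$, then all its outer neighbours lie in $Z_\theta\setminus U$.

*Proof.* Replace $u$ by $2\theta-u$ on $K$. This strictly decreases $|\alpha|$ on edges from $K$ to $B_\theta$ and preserves it on all other edges. So there are no edges from $K$ to $B_\theta$, and the new map is also minimising.

Suppose $z\in Z_\theta\cap U$ is adjacent to $K$. Subtracting (1) for the two maps gives $\sum_{y\in K,\,y\sim z}j(z,y)=0$. This is impossible, since these terms are nonzero and have the same sign. ∎

**Lemma 2.** Let $u$ be minimising in $U\subset\mathbb Z^2$. If its values at the outer neighbours of $U$ lie in a closed arc $J$ of length less than $\frac12$, then $u(U)\subset J$.

*Proof.* If $u(x)\notin J$, choose an open half circle $(\theta,\theta+\frac12)$ containing $u(x)$ and missing $J$, with $Z_\theta=\emptyset$. The component of $x$ in $A_\theta$ contradicts Lemma 1. ∎

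A cell whose four values lie in such an arc is not a vortex.

**Proof of Theorem A.** We follow the nodal strategy of [BCP], using Tutte's nondegeneracy argument [T] and an index count as in [GGT].

*Step 1: connectivity.* Fix $\theta$ and drop it from the notation. By the boundary hypothesis, $A\cap\Gamma$ and $B\cap\Gamma$ are nonempty paths. The set $Z\cap\Gamma$ has at most two vertices, each adjacent to both $A$ and $B$. A nonempty set of interior vertices has at least three outer neighbours. Lemma 1 therefore shows that every component of $A$ meets $\Gamma$. So $A$ is connected, and likewise $B$.

We claim that every vertex of $Z$ is adjacent to both $A$ and $B$. By (1), an interior vertex $z\in Z$ is adjacent to both or to neither. In the second case, follow three disjoint paths from $z$ to $\Gamma$ until each first reaches a vertex adjacent to $A\cup B$. These three vertices lie in $Z$ and are adjacent to both sets. Contracting $A$, $B$ and the initial parts of the paths gives a $K_{3,3}$ minor, contradicting planarity.

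Consequently, adding any vertices of $Z$ to $A$ or to $B$ gives a connected set.

*Step 2: vertices.* Orient the edges so that $\alpha\ge0$, choosing arbitrarily when $\alpha=0$. Fix a vertex $z$ and take $\theta=u(z)$. Its sets $N^+$ and $N^-$ of out- and in-neighbours are nonempty. The sets $A\cup N^+$ and $B\cup N^-$ are disjoint, connected, and avoid $z$. By planarity, the incoming edges are consecutive around $z$.

Call two consecutive incoming edges a *sink corner*. There are $\operatorname{indeg}(z)-1$ sink corners at $z$. By Euler's formula, their total number is
$$\#\text{edges}-\#\text{vertices}=\#\text{bounded faces}-1.$$
The outer face has none.

*Step 3: faces.* Let $F$ have a sink corner $y_1\to z\leftarrow y_2$, and take $\theta=u(z)$. Any other vertex $y$ of $F$ lies in $B$. Otherwise the disjoint connected sets $A\cup\{z,y\}$ and $B\cup\{y_1,y_2\}$ would join interlacing pairs on the boundary of a face. Also, $F$ is not a triangle with all its vertices in $Z$, since adding a vertex inside $F$ would then produce a $K_{3,3}$ minor.

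So every edge of $F$ either points to $z$ or has an endpoint in $B$. The lift $h$ of $u|_{\partial F}$ with values in $[\theta-\frac12,\theta]$ therefore satisfies $dh=\alpha$. Hence $q(F)=0$.

A second sink corner of $F$, at $z'$, would give both $z'\in B_{u(z)}$ and $z\in B_{u(z')}$, which is impossible. Thus all bounded faces but one have a sink corner, and so have charge zero. The total charge is 1. ∎

**Remark.** Weak monotonicity does not suffice, however many interior vertices there are. Take the domain $\bigcup_{k=1}^n[k-1,k+1]^2$ with $n$ even. Put $u=0$ below the diagonal, $u=\frac12$ above it, and $u(k,k)=(-1)^{k+1}/4$ for $0\le k\le n+1$. The boundary datum is weakly monotone of degree 1. Each interior vertex has four boundary neighbours, with values $0,0,\frac12,\frac12$. So $u$ minimises both XY and SD, yet it has $n+1$ vortices.

## 3. Three estimates

From now on the graph is the square lattice. By (F),
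$$g(\alpha)\ge c\alpha^2,\qquad g(s)\le Cs^2\quad(s\in\mathbb R),\qquad N:=\alpha-j=O(|\alpha|^3).$$
The locally Lipschitz function $w(s)=g(s)-s^2/2$ satisfies $|w'(s)|\le C|s|^3$ almost everywhere on $\mathbb R$. Therefore
$$|w(a+b)-w(a)|\le C(|a|^3|b|+b^4).\tag{2}$$

Write $\mathcal E(r)=\sum_{e\subset Q_r}\alpha(e)^2$. The next lemma is proved for XY in [GM], using the same differential inequality. Compare also [S].

**Lemma 3.** If $u$ is minimising in $Q_{2R}$ and $R\ge2$, then $\mathcal E(R)\le C\log^2R$. Hence the sum of $|q|$ over the cells in $Q_R$ is at most $C\log^2R$.

*Proof.* We may take $R$ to be a large integer. Fix an integer $r\in(R,2R]$ and let $M=\sum_{\partial Q_r}|\alpha|$.

Each boundary edge sweeps an arc of $\mathbb T$ of length $|\alpha|$. Some $\theta$ that is not a boundary value lies in at most $M$ of these arcs. The lift $h:\partial Q_r\to(\theta,\theta+1)$ of $u$ then has oscillation at most 1 and variation at most $2M$. Interpolate it linearly along the boundary.

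For $|z|=r-k$, let $H(z)$ be the mean of $h$ over the boundary arc of length $\min(16k,8r)$ centred at $rz/|z|$. Then $H=h$ on $\partial Q_r$, and $H$ is constant on $Q_{r/2}$. On an edge at a point $z$ of depth $k<r/2$,
$$|dH|^2\le C(1+k)^{-2}(\operatorname{osc}_{J_z}h)^2\le C(1+k)^{-2}\operatorname{Var}_{J_z}h,$$
where $J_z$ is the concentric arc of length $C(1+k)$. For fixed $k$, these arcs overlap at most $C(1+k)$ times. Summing gives $\|dH\|^2\le CM\log r$.

By minimality and Cauchy–Schwarz,
$$\mathcal E(r)^2\le Cr\log^2r\,\big(\mathcal E(r)-\mathcal E(r-1)\big).$$
If $\mathcal E(R)>0$, this gives $1/\mathcal E(r-1)-1/\mathcal E(r)\ge c/(r\log^2r)$. Sum over $r$. The last assertion follows from $|q(F)|\le q(F)^2\le4\sum_{\partial F}\alpha^2$. ∎

**Lemma 4.** If $u$ is minimising and has no vortex in $Q_s(z)$, with $s\ge2$, then $|\alpha|\le C\log s/s$ on the edges at $z$.

*Proof.* Take $z=0$ and write $\alpha=dh$ with $h$ real. Let $\omega(s)$ be the supremum of $|\alpha|$ on the edges at 0, over all such $u$.

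We first use Widman's hole-filling. Let $\bar h$ be the mean of $h$ on $Q_{2r}\setminus Q_r$. Compare $h$ with $\bar h+\zeta(h-\bar h)$, where $\zeta$ is a cutoff vanishing on $Q_r$ and equal to 1 on $\partial Q_{2r}$. Poincaré's inequality gives $\mathcal E(2r)\le C(\mathcal E(2r)-\mathcal E(r))$. Iterating and using Lemma 3, we get $\omega(s)\le Cs^{-\gamma}$ for some $\gamma>0$.

Next, let $H$ be the discrete harmonic function in $Q_{s/2}$ with the boundary values of $h$. Testing (1) with $h-H$ gives, with norms over $Q_{s/2}$,
$$\|dh-dH\|\le\|N\|\le C\omega(s/2)^2\log s.$$
The interior estimate for harmonic functions gives $|dH|\le C\|dH\|/s\le C\log s/s$ at 0. Hence
$$\omega(s)\le C\log s\,\big(s^{-1}+\omega(s/2)^2\big).$$
While $\gamma\le\frac12$, this improves $\gamma$ to $3\gamma/2$. Once $\gamma>\frac12$, it gives the claim. ∎

Write $\vartheta_x(e)=\frac1{2\pi}\int_e d\arg(z-x)$.

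**Lemma 5.** On a bounded open set $O\subset\mathbb C$, let
$$v(z)=\Phi(z)\prod_{k=1}^n\Big(\frac{z-a_k}{|z-a_k|_2}\Big)^{\pm1},$$
where the $a_k$ are distinct and $\Phi:O\to\mathbb S^1$ is Lipschitz. Give $v$ arbitrary unit values at the $a_k$. Then the phase of $v$ on $\varepsilon\mathbb Z^2$ has energy at most $\frac n{4\pi}\log\frac1\varepsilon+C$ in $O$. Here $C$ depends on $f$, $O$, the $a_k$ and $\operatorname{Lip}\Phi$.

*Proof.* At $r\ge2$ lattice spacings from the nearest $a_k$, we have $\alpha=\pm\vartheta_{a_k}+O(\varepsilon)$ and $|\vartheta_{a_k}|\le C/r$. Comparison with an integral gives $\frac12\sum\vartheta_{a_k}^2\le\frac1{4\pi}\log\frac1\varepsilon+C$. The remaining terms are $O(\varepsilon/r+\varepsilon^2+r^{-4})$, and their sum is bounded. ∎

## 4. Isolated clusters

### Coulomb representation

The fundamental solution of $-\Delta G=\delta_0$ on $\mathbb Z^2$ can be normalised so that [LL, Theorem 4.4.4]
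$$G(z)=-\tfrac1{2\pi}\log|z|_2+O(|z|^{-2}).\tag{3}$$
For a function $\psi$ on cells, let $d^\perp\psi(e)$ be its value to the left of $e$ minus its value to the right. For a finitely supported $m=(\mu,\nu):\mathbb Z^2\to\mathbb R^2$, with $\mu$ on cells and $\nu$ on vertices, define
$$\mathcal Km=d^\perp(G*\mu)-d(G*\nu),\qquad I(m,\tilde m)=\sum_{x,y}m(x)\cdot\tilde m(y)\,G(x-y).$$

The form $\mathcal Km$ has curl $\mu$ and divergence $\nu$. By the maximum principle, it is the only such form vanishing at infinity. If $\sum m=0$, summation by parts gives $\|\mathcal Km\|^2=I(m,m)$.

By (3),
$$|\mathcal Km(e)|\le C\sum_y\frac{|m(y)|}{1+|e-y|}.\tag{4}$$
If $m$ is supported in $Q_{2\rho}(x)$ and $\sum m=(D,0)$, then (3) also gives
$$|\mathcal Km(e)-D\vartheta_x(e)|\le\frac{C}{|e-x|^2}\sum_y(1+|y-x|)\,|m(y)|\qquad(|e-x|\ge6\rho).\tag{5}$$

For the rest of this section, **$u$ is minimising in $Q_{4R}$, $R$ is large, and $\lambda=\log R$.**

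Let $\chi$ be a $C/R$-Lipschitz cutoff, equal to 1 on $Q_{R+1}$ and supported in $Q_{2R-2}$. Put
$$\hat\alpha=\chi\alpha,\qquad m=(\operatorname{curl}\hat\alpha,\operatorname{div}\hat\alpha).$$
Then $\hat\alpha=\mathcal Km$ and $\sum m=0$. By (1), $m=(q,\operatorname{div}N)$ on $Q_R$. The terms of $m$ involving differences of $\chi$ have total mass at most $CR^{-1}\sum_{Q_{2R}}|\alpha|$. So Lemma 3 gives
$$\|\hat\alpha\|\le C\lambda,\qquad\sum_{Q_{2R}}|\alpha|^3\le C\lambda^2,\qquad\|m\|_1\le C\lambda^2.\tag{6}$$

### One cluster

Let $\sqrt t\le\rho\le t/1000$ and $t\le R/8$. Call $x\in Q_{R/8}$ **$(\rho,t)$-isolated** if there is no vortex $y$ with $\rho<|y-x|\le t$. Its *degree* is $D=\sum_{Q_\rho(x)}q$. Define
$$m_x=\big(q1_{Q_\rho(x)},\ \operatorname{div}(N1_{\{e\subset Q_{2\rho}(x)\}})\big),\qquad S_x=\mathcal Km_x.$$
Then $m_x$ is supported in $Q_{2\rho}(x)$, its sum is $(D,0)$, and $|D|\le\|m_x\|_1\le C\lambda^2$.

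By Lemma 4,
$$|\alpha(e)|\le C\lambda/|e-x|\qquad(3\rho/2\le|e-x|\le2t/3).\tag{7}$$
Consequently,
$$|m-m_x|(y)\le C\lambda^3(\rho+|y-x|)^{-3}\qquad(y\in Q_{t/2}(x)).\tag{8}$$
Combining (4), (6) and (8), we obtain
$$|\alpha-S_x|\le C\lambda^3/\rho^2+C\lambda^2/t\le C\lambda^3/t\qquad\text{on }Q_{t/4}(x).\tag{9}$$
With $s=\lceil\sqrt{\rho t}\,\rceil$, estimates (5) and (9) give
$$|\alpha-D\vartheta_x|\le\frac{C\lambda^3\sqrt{\rho/t}}s\qquad\text{on }\partial Q_s(x).\tag{10}$$

**Lemma 6.** Let $x$ be a $(\rho,t)$-isolated vortex, with $\lambda^6\rho/t$ sufficiently small. Then $D\ne0$. If $|D|=1$, then $x$ is the only vortex in $Q_t(x)$.

*Proof.* If $D=0$, then (10) puts the values of $u$ on $\partial Q_s(x)$ in a short arc. Lemma 2 then excludes the vortex at $x$.

Along $\partial Q_s(x)$ we have $c/s\le\vartheta_x\le C/s$. So if $|D|=1$, (10) shows that Theorem A applies to $Du$ in $Q_s(x)$. ∎

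### Two clusters

**Lemma 7 (Earnshaw inequality).** Let $x_1,x_2$ be $(\rho,t)$-isolated, with degrees $D_1,D_2$, and suppose $\ell=|x_1-x_2|\ge4t$. Then
$$|D_1D_2|\frac{t^2}{\ell^2}\le C(D_1^2+D_2^2)\frac{t^2}{R^2}+C\lambda^{12}\frac\rho t.\tag{11}$$

*Proof.* Assume $D_1D_2\neq0$. We move the two clusters around circles in opposite senses and average the change in energy.

Regard $z_0=x_1-x_2$ as a complex number. Put $\tau=t/(100|z_0|_2)$ and $\sigma=\operatorname{sgn}(D_1D_2)$. For $\varphi$ uniformly distributed on $[0,2\pi]$, let
$$b_1^0=\tau z_0e^{i\varphi},\qquad b_2^0=\sigma\tau z_0e^{-i\varphi},$$
and let $b_i$ be a lattice point nearest to $b_i^0$.

Write $m_i=m_{x_i}$ and $m=m_0+m_1+m_2$. Let $m_i'$ be $m_i$ translated by $b_i$, and set
$$m'=m_0+m_1'+m_2',\qquad\beta_i=\mathcal K(m_i'-m_i),\qquad\beta=\beta_1+\beta_2.$$

*Step 1: the competitor.* By (5), for $|e-x_i|\ge t/10$,
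$$\beta_i(e)=D_i(\vartheta_{x_i+b_i^0}-\vartheta_{x_i})(e)+O(\lambda^2\rho/|e-x_i|^2).$$
The function $x\mapsto\vartheta_x(e)$ is harmonic away from $e$, so the first term has mean zero. Put $T=(|D_1|+|D_2|)t+\lambda^2\rho\le C\lambda^2t$. In the same range of $e$, we get
$$|\beta_i(e)|\le CT/|e-x_i|^2,\qquad|\mathbb E\beta_i(e)|\le C\lambda^2\rho/|e-x_i|^2.\tag{12}$$

Outside $Q_{R/4}$, the form $\beta$ is curl-free with zero circulation. So there $\beta=d\phi$, with $\phi\to0$ at infinity. Let $\zeta$ be a $C/R$-Lipschitz cutoff, zero on $Q_{R/3}$ and one outside $Q_{R/2}$. Put $\eta=d(\zeta\phi)$, which vanishes on $Q_{R/4}$. Integrating (12) from infinity gives
$$|\eta(e)|\le CT/|e|^2,\qquad|\mathbb E\eta(e)|\le C\lambda^2\rho/|e|^2.\tag{13}$$

The form $\xi=\beta-\eta$ is supported in $Q_{R/2+2}$ and has integer curl. Modulo 1, it is therefore the differential of a $\mathbb T$-valued function supported in $Q_R$. Minimality gives
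$$0\le\tfrac12\big(\|\hat\alpha+\xi\|^2-\|\hat\alpha\|^2\big)+\sum_e\big(w(\alpha+\xi)-w(\alpha)\big).\tag{14}$$

*Step 2: the last sum is $O(\lambda^{12}/t)$.* Outside the two squares $Q_{t/8}(x_i)$, we have $|\xi|\le C\lambda^2/t$ and $\sum\xi^4\le C\lambda^8/t^2$. There (2) and (6) give the required bound.

Inside $Q_{t/8}(x_i)$, estimates (9) and (12) give
$$(\alpha+\xi)(e)=S_{x_i}(e-b_i)+O(\lambda^3/t)=\alpha(e-b_i)+O(\lambda^3/t).$$
By (2) and (6), replacing $w((\alpha+\xi)(e))$ by $w(\alpha(e-b_i))$ changes the sum by $O(\lambda^5/t+\lambda^{12}/t^2)$. After this replacement all terms cancel, except those on the symmetric difference of the square and its translate. By (7), these contribute $O(\lambda^4/t^2)$.

*Step 3: the cutoff.* Since $\hat\alpha+\beta=\mathcal Km'$,
$$\|\hat\alpha+\xi\|^2=I(m',m')-2\langle\hat\alpha,\eta\rangle-2\langle\beta,\eta\rangle+\|\eta\|^2.$$
By (6), (12) and (13),
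$$|\mathbb E\langle\hat\alpha,\eta\rangle|\le C\lambda^3\rho/R,\qquad|\langle\beta,\eta\rangle|+\|\eta\|^2\le CT^2/R^2.$$
Both quantities are bounded by the right side of (11).

*Step 4: the Coulomb energy.* Self-energies are translation invariant, so
$$\tfrac12\big(I(m',m')-I(m,m)\big)=\sum_iI(m_0,m_i'-m_i)+I(m_1',m_2')-I(m_1,m_2).$$

By (3) and the mean value property, $\mathbb EG(y+b_i)-G(y)=O(1/t)$ for $|y|\ge t/4$. So the part of $m_0$ outside $Q_{t/2}(x_i)$ contributes $O(\lambda^4/t)$ to $\mathbb EI(m_0,m_i'-m_i)$. The part inside has mass at most $C\lambda^3/\rho$ by (8), and $|G|\le C\lambda$ at the distances involved. It therefore contributes $O(\lambda^6/\rho)$, which is $O(\lambda^6\rho/t)$.

Again by (3),
$$I(m_1',m_2')-I(m_1,m_2)=-\frac{D_1D_2}{2\pi}\log\big|1+\tau(e^{i\varphi}-\sigma e^{-i\varphi})\big|_2+O(\lambda^4\rho/t).$$
If $\sigma=1$, the logarithm has mean $\frac12\mathbb E\log(1+4\tau^2\sin^2\varphi)\ge\tau^2/2$. If $\sigma=-1$, it has mean $\frac12\mathbb E\log(1-4\tau^2\cos^2\varphi)\le-\tau^2$. In both cases the main term has mean at most $-c|D_1D_2|t^2/\ell^2$.

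Taking expectations in (14) proves (11). ∎

## 5. Proof of Theorem C

### Step 1: no pairs at intermediate distances

*There is $r_1$ such that, if $r\ge r_1$ and $u$ is minimising in $Q_{4r^2}$, then 0 and a point at distance $r$ from it cannot both be vortices.*

Suppose they are, with $r$ large. Take $R=r^2$ and $\lambda=\log R$. We show that this pair forces more vortices than Lemma 3 allows. The tool is the following statement.

**(P)** Let $\sqrt r\le t\le r$ and $\lambda\le M\le\lambda^{18}$. If $x_1,x_2\in Q_{3r}$ are vortices with $4t\le|x_1-x_2|\le Mt$, then one of them has another vortex at a distance in $(tM^{-15},t]$.

Otherwise both are $(\rho,t)$-isolated with $\rho=tM^{-15}$, which is admissible for large $r$. Their degrees are nonzero by Lemma 6. Then (11) gives $M^{-2}\le C\lambda^4r^{-2}+CM^{-3}$, which is false for large $r$. This proves (P).

We now prove the following by induction on $k$.

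> If $x,y$ are vortices at distance $\ell\in[\sqrt r\,\lambda^{287k},r]$ and $Q_{3\ell}(x)\subset Q_{3r}$, then $Q_{3\ell}(x)$ contains at least $2^k$ vortices.

The case $k=0$ is trivial. For $k\ge1$, apply (P) with $t=\ell/\lambda$ and $M=\lambda$. Together with $x$ and $y$, this gives three vortices in $Q_{2\ell}(x)$ whose mutual distances lie in $[\ell\lambda^{-16},2\ell]$.

Apply (P) to each pair among these three, with $t=\ell\lambda^{-17}$ and $M=\lambda^{18}$. At least two of them, $p_1$ and $p_2$, have another vortex at distances $\ell_1,\ell_2\in(\ell\lambda^{-287},\ell\lambda^{-17}]$, respectively. The squares $Q_{3\ell_i}(p_i)$ are disjoint and lie in $Q_{3\ell}(x)$. Each contains at least $2^{k-1}$ vortices, which completes the induction.

For the original pair we may take $k=\lfloor\lambda/(1148\log\lambda)\rfloor$. Lemma 3 then gives $2^k\le C\lambda^2$, which is false for large $r$.

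### Step 2: no bounded clusters

*If $R$ is large, $u$ is minimising in $Q_{4R}$, and 0 is a vortex, then it is the only vortex in $Q_{\sqrt R}$, and $|q(0)|=1$.*

By Step 1, all vortices of $Q_{\sqrt R}$ lie in $Q_{r_1}$. So 0 is $(R^{1/4},R^{1/2})$-isolated, with $|D|\le C$. By Lemma 6 it suffices to exclude $|D|\ge2$.

Let $s=\lceil R^{3/8}\rceil$. Lemma 4 gives $\sum_{Q_s}\alpha^4\le C$. For $r_1<k\le s$, the circulation on $\partial Q_k$ is $D$, so $\sum_{\partial Q_k}\alpha^2\ge D^2/(8k)$. The energy in $Q_s$ is therefore at least
$$\frac{D^2}{16}\log s-C.$$

On the other hand, $|\alpha|\le C/s$ on $\partial Q_s$ by (10). Rescale $Q_s$ to $[-1,1]^2$ and fix $|D|$ distinct interior points. Divide the boundary values of $e^{2\pi iu}$ by the product in Lemma 5, with all exponents equal to $\operatorname{sgn}D$. The quotient has a real phase with bounded Lipschitz constant, and this phase has a Lipschitz extension to the plane. By Lemma 5 and minimality, the energy in $Q_s$ is at most
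$$\frac{|D|}{4\pi}\log s+C.$$
For $|D|\ge2$ we have $D^2/16\ge|D|/8>|D|/(4\pi)$. This is a contradiction for large $R$.

### Step 3: linear separation

Among ordered pairs of distinct vortices with $x\in U$, choose $(x,y)$ minimising $\kappa=|x-y|/\delta(x)$. Suppose that $\kappa$ is small.

Translate $x$ to 0, and put $\ell=|x-y|$ and $R=\delta(x)/5$. Then $R\ge1/(5\kappa)$, $y\in Q_{R/8}$ and $\delta(y)\ge\delta(x)/2$. By Step 2, $|q(x)|=|q(y)|=1$ and $\ell>\sqrt R$.

By the choice of the pair, no other vortex is closer than $\ell/2$ to $x$ or to $y$. Apply (11) with $t=\ell/4$ and $\rho=\sqrt t$:
$$\frac1{16}\le C\kappa^2+CR^{-1/4}\log^{12}R.$$
This is false for small $\kappa$. Hence $\kappa\ge c(f)$. The assertion about charges was proved in Step 2. ∎

**Proof of Corollary D.** Theorem C, applied in large squares, shows that there is at most one vortex, of charge $\pm1$. If there is none, Lemma 4 gives $\alpha=0$.

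Otherwise place the vortex at 0. For a distant edge $e$, take $\rho=|e|/6$, $t=\rho^2$ and $R=8t$. By Lemma 4, the sum in (5) for the cluster at 0 is at most $C\log^4|e|$. So (5) and (9) give
$$\alpha(e)=\pm\vartheta_0(e)+O(|e|^{-2}\log^4|e|).$$
Summing along rays and square contours gives the asymptotics of $u$. Summing $g(\alpha)$ gives the energy. ∎

## 6. Proof of Theorem B

We compare $E$ with a Ginzburg–Landau energy, an idea used in [AC]. The following version loses no constant factor.

On each cell without a vortex, let $\tilde u$ be the local lift of $u$ with increments $\alpha$, interpolated affinely on the two triangles cut out by a diagonal.

**Lemma 8.** There is $C_1$ with the following property. For every $u$ there is a Lipschitz function $\varrho$ with values in $[0,1]$, vanishing on vortex cells, such that $V=\varrho e^{2\pi i\tilde u}$ satisfies, for every open set $O$,
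$$\int_O\Big(\tfrac12|\nabla V|^2+C_1^{-2}(1-|V|^2)^2\Big)\le4\pi^2\sum_{\operatorname{dist}(e,O)\le C_1}g(\alpha(e)).$$

*Proof.* Put $a_e=\min(1,K\alpha(e)^2)$. Since $g(\alpha)\ge\alpha^2/2-C\alpha^4$, a large fixed $K\ge16$ gives
$$g(\alpha(e))\ge\tfrac12(1-a_e)\alpha(e)^2+c_1a_e^2$$
for some $c_1>0$.

Choose a compactly supported Lipschitz function $0\le\psi\le1$, equal to 1 on the disc of radius 2, with $\int|\nabla\psi|^2\le c_1$. A logarithmic cutoff does this. Let $\psi_e$ be its translate to the midpoint of $e$, and set $\varrho=1-\max_ea_e\psi_e$.

A vortex cell has an edge with $|\alpha|\ge\frac14$, so $\varrho$ vanishes on it. On any other cell $F$,
$$\int_F\varrho^2|\nabla\tilde u|^2\le\tfrac12\sum_{e\subset\partial F}(1-a_e)\alpha(e)^2.$$
Finally, $|\nabla\varrho|^2\le\sum a_e^2|\nabla\psi_e|^2$ and $(1-\varrho^2)^2\le4\sum a_e^2\psi_e^2$. Integrate, add, and take $C_1$ large. ∎

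Let $\mathbb B_\sigma(a)$ denote the Euclidean disc of radius $\sigma$ about $a$, and put
$$F_\epsilon(V;O)=\int_O\Big(\tfrac12|\nabla V|^2+\epsilon^{-2}(1-|V|^2)^2\Big).$$
We use the following form of the Jerrard–Sandier lower bound [AP, Theorem 4.1].

> Let $O$ be a bounded Lipschitz domain, and suppose $F_\epsilon(V_\epsilon;O)\le C|\log\epsilon|$ as $\epsilon\to0$. Along a subsequence, $\det\nabla V_\epsilon\to\pi\sum_id_i\delta_{a_i}$ in distributions, with finitely many distinct $a_i\in O$ and $d_i\in\mathbb Z\setminus\{0\}$. Moreover, there is $C'$ such that, for each $i$ and all small $\sigma$,
> $$\liminf_{\epsilon\to0}\Big(F_\epsilon(V_\epsilon;\mathbb B_\sigma(a_i))-\pi|d_i|\log\frac\sigma\epsilon\Big)\ge-C'.$$

Take any sequence $\varepsilon\to0$ and minimisers $u_\varepsilon$. It suffices to show that, along a subsequence, there are exactly $|d|$ vortices, each of charge $\operatorname{sgn}d$, and that they converge to distinct points of $\Omega$.

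*Step 1: concentration.* Call the lattice points interior to $\Omega_\varepsilon$ *free* and the others *fixed*. Extend $u_\varepsilon$ by the phase of $v_0$ to the fixed points in a neighbourhood of $\overline\Omega$.

Dividing $v_0$ by a product of $|d|$ vortex factors gives a map of total degree zero. This map extends from a smaller neighbourhood of $\partial\Omega$ to a Lipschitz $\mathbb S^1$-valued map near $\overline\Omega$. By Lemma 5, the energy of the extended minimiser is at most $\frac{|d|}{4\pi}\log\frac1\varepsilon+C$.

Let $V_\varepsilon$ be given by the rescaled Lemma 8 on a slightly larger smooth domain $O\supset\overline\Omega$. Apply the quoted theorem with $\epsilon=C_1\varepsilon$.

Locally in $O\setminus\overline\Omega$, the maps $V_\varepsilon$ are bounded in $H^1$ and converge to $v_0$. Hence $a_i\in\overline\Omega$ and $\sum d_i=d$. The energy bounds then force $\sum|d_i|=|d|$. Subtracting the lower bound from the upper bound gives
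$$\limsup_{\varepsilon\to0}F_\epsilon\Big(V_\varepsilon;O\setminus\bigcup_i\mathbb B_\sigma(a_i)\Big)\le\pi|d|\log\frac1\sigma+C.\tag{15}$$
Since Lemma 8 is local, the same subtraction bounds the discrete energy on compact subsets of $O\setminus\{a_i\}$.

*Step 2: the points $a_i$ are interior.* By (15), a subsequence of $V_\varepsilon$ converges weakly in $H^1_{\rm loc}(O\setminus\{a_i\})$ to an $\mathbb S^1$-valued map $V$. This map equals $v_0$ outside $\overline\Omega$. By the convergence of the Jacobians, it has degree $d_i$ on almost every small circle about $a_i$.

On such a circle, of radius $r$, we have $\frac12\int|\nabla V|^2\ge\pi d_i^2/r$. If $a_i\in\partial\Omega$, an arc of fixed angle $\omega>0$ lies outside $\overline\Omega$, and the phase changes by only $O(r)$ along it. The lower bound then improves to
$$\frac{(2\pi|d_i|-Cr)^2}{2(2\pi-\omega)r}.$$

Integrate in $r$, compare with (15), and let $\sigma\to0$. This gives $\sum c_id_i^2\le\sum|d_i|$, where $c_i=1$ at interior points and $c_i>1$ at boundary points. So every $a_i$ lies in $\Omega$, every $|d_i|$ equals 1, and there are $|d|$ points.

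*Step 3: all vortices approach the $a_i$.* Suppose that vortices $x_\varepsilon$ converge to some other point of $\overline\Omega$. The energy near that point is bounded. In lattice units, Cauchy–Schwarz gives an integer $k\in[2,\varepsilon^{-1/2}]$ with
$$\Big(\sum_{\partial Q_k(x_\varepsilon)}|\alpha|\Big)^2\le\frac{C}{\log(1/\varepsilon)}.$$

The values at the fixed points of this square differ by $O(\varepsilon^{1/2})$. If the square has a fixed point in its interior, then it also has one on its boundary. Indeed, the square then meets $\mathbb R^2\setminus\overline\Omega$, whose components have diameter bounded below. So one of its boundary edges meets that set, and the endpoints of that edge are fixed.

Thus the boundary values of the square and all fixed values in it lie in a single arc of length $o(1)$. Lemma 2, applied to the free points inside the square, contradicts the presence of the vortex.

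*Step 4: counting.* By Theorem C and Step 2, a small fixed disc about each $a_i$ contains at most one vortex, of charge $\pm1$, once $\varepsilon$ is small. By Step 3 there are no other vortices.

The total charge is the circulation along $\partial\Omega_\varepsilon$, which equals $d$ for small $\varepsilon$. So each of the $|d|$ discs contains exactly one vortex, of charge $\operatorname{sgn}d$. ∎

## 7. Proof of Proposition E

Let $\psi:\mathbb Z^2\to\mathbb T$ be supported in $Q_n$. Let $\beta\equiv d\psi$ mod 1, with $|\beta|\le\frac12$, and put $\mathcal D=\|\beta\|^2$.

For XY and SD, $g$ is uniformly convex near 0. So for small $k\ge0$,
$$g(k+s)-g(k)\ge g'(k)s+cs^2\qquad(|s|\le\tfrac12).$$
Adding $\psi$ to $kz_1$ therefore changes the energy by at least $c\mathcal D-Ck|\Sigma|$, where $\Sigma$ is the sum of $\beta$ over rightward edges. It remains to prove
$$|\Sigma|\le Cn\mathcal D/\log n,\tag{16}$$
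which is an estimate of Jerrard–Soner type [JS].

Let $V$ be the map given by Lemma 8 for $\psi$. It equals 1 outside $[-2n,2n]^2$, and $\|\nabla V\|^2+\|1-|V|^2\|^2\le C\mathcal D$. There are at most $C\mathcal D$ vortex cells, so
$$P(V):=\int V\times\partial_1V=2\pi\Sigma+O(\mathcal D).$$

Let $V_\ell$ be the convolution of $V$ with a standard radial mollifier at scale $\ell$. By Plancherel's theorem,
$$\sum_{\ell\text{ dyadic}}\ell^{-2}\|V-V_\ell\|^2\le C\|\nabla V\|^2.$$
So some $\ell\in[n^{1/4},n^{1/2}]$ satisfies
$$\|V-V_\ell\|^2+\|1-|V_\ell|\|^2\le C\ell^2\mathcal D/\log n.$$

Put $W=V_\ell/\max(|V_\ell|,\frac12)$. Then $|W-V_\ell|\le1-|V_\ell|$ and $\|\nabla W\|\le2\|\nabla V\|$. Hence
$$|P(V)-P(W)|=\Big|\int(V-W)\times\partial_1(V+W)\Big|\le C\ell\mathcal D.$$

The Jacobian of $W$ is $O(\ell^{-2})$. It vanishes outside $\{|V_\ell|\le\frac12\}$, a set of area at most $C\ell^2\mathcal D/\log n$. Therefore
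$$|P(W)|=2\Big|\int z_2\det\nabla W\Big|\le Cn\mathcal D/\log n.$$
This proves (16). ∎
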